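\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\advance\textwidth by 1.2in \advance\oddsidemargin by -.6in
\advance\evensidemargin by -.6in
\newtheorem*{thm}{Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem*{lem}{Lemma}
\newtheorem*{prop}{Proposition}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{ex}{Example}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\newcommand{\ba}{\mathbb{A}}
\newcommand{\w}{\widetilde}
\newcommand{\h}{\widehat}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Bq}{\mathcal{B}_q}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\subl}[1]{\subsection{}\label{#1}}

\begin{document}

\title{On the Existence and Uniqueness of Completions of Crystal Bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jakeli\'c's theorem on completions of crystal
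bases of $U_q(\mathfrak{sl}_2)$-modules and correct its uniqueness
statement. Every completion of a standard crystal lattice lies between two
explicit lattices, the larger of which is itself a completion. Hence there
is always a unique maximal completion. It is the only completion precisely
when the module is complete or is a direct sum of Verma modules.
\end{abstract}

\maketitle

\section*{Introduction}

The subject of this paper is the behavior of a crystal basis when its
module is replaced by its completion.

Crystal bases are due to M. Kashiwara \cite{K}, who defined them for
integrable representations of a quantized enveloping algebra and for
modules over an auxiliary algebra $\Bq$. Completions of modules are due to
T. Enright \cite{E}. V. Deodhar \cite{D} described them by localization,
and Y.M. Zou carried them over to quantum groups (see \cite{J1}). For
$U_q=U_q(\mathfrak{sl}_2)$, the modules concerned are direct sums of Verma
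modules and of Enright's $T$ modules.

D. Jakeli\'c \cite{J2} connected the two notions. She introduced a category
$\w\I$ of $U_q$-modules with a $\Bq$-action and defined completions of
their crystal bases. Her main result \cite[Theorem 3.6]{J2} asserts that
every standard crystal basis $(L,B)$ of a module $M$ in $\w\I$ can be
completed, and that exactly one standard crystal lattice completes $L$.

The second assertion is false as stated: it fails for
$M=T(0)\oplus M(-3)$ (Example \ref{s:ex}). A completion is required not to
be properly contained in $L$. This keeps the lattice of a single $T$ module
from shrinking, but it says nothing once an incomplete summand is added. We
prove the existence assertion in full, and the uniqueness assertion in
every case in which it is true, namely when $M$ is complete or has no $T$
summand (Theorem \ref{s:main}). If the requirement is imposed on each
summand, or if completions are taken to be maximal, we obtain uniqueness
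for all $M$ (Corollary \ref{s:main}). These uniqueness statements hold
among all crystal lattices, standard or not.

The argument in \cite{J2}, the only one we know of, starts from a criterion
for a crystal lattice to be complete. It then treats indecomposable modules
and direct sums, compares two decompositions of a lattice, and matches the
summands of two completions by strong isomorphisms. Our proof needs no
completeness criterion and never decomposes or matches an unknown
completion. It bounds that completion directly: applying $\w e$ to the
vectors of $L$ killed by $e$ gives a lower bound, and applying $\w f$ until
one lands in $M$ gives an upper bound. The completion we construct is
Jakeli\'c's, and formula \eqref{key} is her computation for a Verma module
\cite[Proposition 3.6]{J2}. What is new is the two-sided bound and its
consequences. We use the definitions of \cite{J2} and assume none of its
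results.

Section 1 contains definitions and background. In Section 2 we describe
standard crystal bases and show that every module in $\w\I$ has one. The
main theorem is proved in \ref{s:lat}--\ref{s:main}, and the rest of
Section 3 gives the counterexample and a short proof of the completeness
criterion. Section 4, which the main proof does not use, shows that our
uniqueness statements do not depend on the $\Bq$-structure chosen on the
completed module.

\section{Preliminaries}

\subl{s:not}
Let $K=\mathbb{Q}(q)$, let $\ba\subset K$ be the ring of functions with no
pole at $q=0$, and let $\ba^\times$ be its group of units. The $K$-algebra
$U_q$ has generators $e,f,t^{\pm1}$ and relations $tet^{-1}=q^2e$,
$tft^{-1}=q^{-2}f$, $ef-fe=(t-t^{-1})/(q-q^{-1})$. Put
$[k]=(q^k-q^{-k})/(q-q^{-1})$ and $f^{(k)}=f^k/([1]\cdots[k])$. Since
$[k]\in q^{1-k}\ba^\times$ for $k\ge1$,
\begin{equation}\label{div}
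 f^{(k+d)}\in q^{kd}\ba^\times f^{(k)}f^{(d)}\qquad(k,d\ge0).
\end{equation}
For a subset $S$ of a $U_q$-module $M$, write $S_r=\{m\in S\mid tm=q^rm\}$,
$S^e=\{m\in S\mid em=0\}$ and $S^e_r=S_r\cap S^e$. The relations give
\begin{equation}\label{comm}
 ef^km=f^kem+[k][r-k+1]f^{k-1}m\qquad(m\in M_r,\ k\ge1).
\end{equation}

\subl{s:enr}
Let $\I$ be the category of modules $M=\bigoplus_{r\in\mathbb Z}M_r$ on
which $K[f]$ acts without torsion and $e$ acts locally nilpotently. Such a
module is \emph{complete} if $f^{n+1}:M^e_n\to M^e_{-n-2}$ is bijective for
every $n\ge0$. Its \emph{completion} $C(M)$ is a complete module in $\I$
containing $M$ such that $f$ is locally nilpotent on $C(M)/M$.

The Verma module $M(r)$, $r\in\mathbb Z$, is free over $K[f]$ on a vector
$v$ of weight $r$ with $ev=0$. The module $T(n)$, $n\ge0$, is free over
$K[f]$ on vectors $v,z$ of weights $n,-n-2$ with $ev=0$ and $ez=f^nv$
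\cite[Theorem 1]{J1}. By \eqref{comm},
\begin{equation}\label{ker}
 M(r)^e=Kv\quad(r<0),\qquad
 M(n)^e=T(n)^e=Kv\oplus Kf^{(n+1)}v\quad(n\ge0).
\end{equation}
Indeed, a weight vector of $T(n)^e$ outside $M(n)=K[f]v$ would have weight
$-n-2$, because $T(n)/M(n)\cong M(-n-2)$. But $e(az+bf^{n+1}v)=af^nv$ is
nonzero for $a\ne0$.

For $n\ge0$, the vector $f^{(n+1)}v$ generates a copy of $M(-n-2)$ in
$M(n)$, and the quotient is the irreducible module $V(n)$ of dimension
$n+1$.

\begin{thm}[Enright, Zou; see \cite{E} and {\cite[Section 2]{J1}}]
A finitely generated module $M$ in $\I$ is a finite direct sum of modules
$M(r)$ and $T(n)$. Its completion is unique up to isomorphism, and is
obtained by enlarging each summand $M(-n-2)$, $n\ge0$, to $M(n)$.
\end{thm}

\subl{s:cr}
We recall the following from \cite{K}. The algebra $\Bq$ is generated by
$e',f$ with the relation $e'f=q^{-2}fe'+1$. If $e'$ is locally nilpotent on
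a $\Bq$-module $M$, then $M=\bigoplus_{k\ge0}f^{(k)}\Ker e'$, and one sets
\[
 \w f(f^{(k)}p)=f^{(k+1)}p,\qquad \w e(f^{(k+1)}p)=f^{(k)}p,\qquad \w ep=0
 \qquad(p\in\Ker e',\ k\ge0).
\]
A \emph{crystal lattice} is a free $\ba$-submodule $L$ which spans $M$ over
$K$ and is stable under $\w e$ and $\w f$. A \emph{crystal basis} $(L,B)$
consists of such an $L$ and a $\mathbb Q$-basis $B$ of $L/qL$ with
$\w fB\subseteq B$, $\w eB\subseteq B\cup\{0\}$, and $\w f\w eb=b$ whenever
$b,\w eb\in B$.

Of the corresponding notions for finite-dimensional $U_q$-modules we need
only the basic example. In a direct sum of modules $V(n_j)$ with highest
weight vectors $v_j$, the vectors $f^{(k)}v_j$, $0\le k\le n_j$, span a
crystal lattice, and this lattice with their residue classes is a crystal
basis.

\subl{s:def}
Suppose that $M$ is in $\I$ and that $M$ and $C(M)$ carry $\Bq$-structures
as in \ref{s:cr}. Let $(L,B)$ and $(L',B')$ be crystal bases of $M$ and
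$C(M)$, respectively.

\begin{defn}[{\cite[3.4, 3.5]{J2}}]
The crystal lattice $L'$ is a \emph{completion} of $L$ if
\begin{enumerate}
\item[(C1)] $L^e\subseteq L'$;
\item[(C2)] $L'\cap M\subseteq L$, or equivalently $L'\cap M=L'\cap L$;
\item[(C3)] $L'$ is not a proper subset of $L$;
\item[(C4)] the image $\overline{L'}$ of $L'$ in $C(M)/M$ is a crystal
lattice of this finite-dimensional module.
\end{enumerate}
The pair $(L',B')$ is a \emph{completion} of $(L,B)$ if, in addition,
$\overline{L'}$ together with the nonzero images of $B'$ in
$\overline{L'}/q\overline{L'}$ is a crystal basis of $C(M)/M$.
\end{defn}

\section{Standard Crystal Bases}

\subl{s:frame}
Let $M=M^{(1)}\oplus\dots\oplus M^{(s)}$ be a direct sum of Verma and $T$
modules. Choose a nonzero vector of highest weight in every summand. In
every summand $T(n)$, choose also a $U_q$-generator of weight $-n-2$, and
let $Z$ be the set of these generators. We call the set $X=X^e\sqcup Z$ of
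all chosen vectors a \emph{frame} of $M$. It is a $K[f]$-basis of $M$.

There is exactly one $\Bq$-structure on $M$ with the given action of $f$
and with $e'X=0$, namely $e'f^kx=q^{1-k}[k]f^{k-1}x$ for $x\in X$, $k\ge1$.
It has $\Ker e'=KX$, the span of $X$, and depends only on this span. For
$S\subseteq X$ put
\[
 L(S)=\bigoplus_{x\in S,\ k\ge0}\ba f^{(k)}x,
\]
and let $B(X)$ be the set of classes of the $f^{(k)}x$ in $L(X)/qL(X)$.
Then $(L(X),B(X))$ is a crystal basis. The $\Bq$-structures and crystal
bases obtained in this way are called \emph{standard}, as in
\cite[2.2, 3.3]{J2}. By \eqref{ker}, the set
\begin{equation}\label{sing}
 X^e\cup\{f^{(n+1)}x\mid x\in X^e_n,\ n\ge0\}
\end{equation}
is a $K$-basis of $M^e$ and an $\ba$-basis of $L(X)^e$.

\subl{s:cat}
An object of $\w\I$ \cite[2.3]{J2} is a finitely generated module $M$ in
$\I$ with a $\Bq$-structure such that:
\begin{enumerate}
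\item[(a)] the two actions of $f$ agree;
\item[(b)] $e'$ kills every weight vector in $M^e\smallsetminus fM$;
\item[(c)] suppose that $n\ge0$, $m\in M_{-n-2}\smallsetminus fM$,
$em\ne0$, and $m$ is a generalized eigenvector of the Casimir element for
its eigenvalue on $M(n)$. Then $em=e\w m$, where $\w m$ has weight $-n-2$
and generates a copy of $T(n)$ which is $\Bq$-stable and has a standard
$\Bq$-structure.
\end{enumerate}
The next statement is \cite[Theorem 2.4]{J2}. As there, we use (c) to
adjust the generators of the $T$ summands, but we adjust all of them at
once.

\begin{prop}
The $\Bq$-structure of a module $M$ in $\w\I$ is standard. In particular,
$M$ has a standard crystal basis.
\end{prop}

\begin{proof}
By Theorem \ref{s:enr}, $M$ has a frame $X=X^e\sqcup Z$, and $e'X^e=0$ by
(b). Apply (c) to $z\in Z$ of weight $-n-2$. The resulting copy of $T(n)$
has a frame $\{v',z'\}$ killed by $e'$, and $\w m=az'+bf^{n+1}v'$ for some
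$a,b\in K$. Thus $z^\circ=az'$ satisfies $e'z^\circ=0$ and $ez^\circ=ez$.
Since $z^\circ-z\in M^e\subseteq K[f]X^e$, the $K[f]$-linear map fixing
$X^e$ and sending each $z$ to $z^\circ$ is bijective. It preserves weights
and commutes with $e$ on $X$, so it is a $U_q$-automorphism by
\eqref{comm}. It takes $X$ to a frame killed by $e'$.
\end{proof}

\begin{rem}
Condition (b) forbids $X^e$ to contain vectors $v,u$ of weights $n\ge0$ and
$-n-2$, since $e'$ cannot kill both $u$ and $u+f^{n+1}v$. Thus $\w\I$, as
defined, is not closed under direct sums. We allow all modules with a
standard $\Bq$-structure. This covers the objects of $\w\I$ as well as
their finite direct sums.
\end{rem}

\section{Completions of Standard Crystal Bases}

\subl{s:lat}
We begin with a familiar property of crystal lattices (cf. \cite{K}).

\begin{lem}
Every crystal lattice $L$ of a $\Bq$-module equals
$\bigoplus_{k\ge0}f^{(k)}(L\cap\Ker e')$.
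\end{lem}

\begin{proof}
If $m=\sum_k f^{(k)}p_k$ with $p_k\in\Ker e'$, then $m=\sum_k\w f^kp_k$ and
$p_k=(1-\w f\w e)\w e^{\,k}m$.
\end{proof}

\subl{s:main}
Fix a frame $X=X^e\sqcup Z$ of $M$. Put $d(x)=n+1$ if $x\in X^e$ has weight
$-n-2$ with $n\ge0$, and $d(x)=0$ for every other $x\in X$. Define
$\h x\in C(M)$ by $f^{(d(x))}\h x=x$. By Theorem \ref{s:enr}, the vectors
$\h x$ exist and form a frame $\h X=\h X^e\sqcup Z$ of $C(M)$. We give
$C(M)$ the $\Bq$-structure of this frame. By \eqref{div},
\begin{equation}\label{key}
 f^{(k+d(x))}\h x\in q^{kd(x)}\ba^\times f^{(k)}x\qquad(x\in X,\ k\ge0).
\end{equation}

\begin{thm}
Let $(L,B)=(L(X),B(X))$ be a standard crystal basis of $M$.
\begin{enumerate}
\item The standard crystal basis $(L(\h X),B(\h X))$ is a completion of
$(L,B)$.
\item Every completion $L'$ of $L$, standard or not, satisfies
$L(\h X^e)\subseteq L'\subseteq L(\h X)$.
\item If $M$ is complete or has no $T$ summand, then $L(\h X)$ is the only
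completion of $L$. Otherwise $L$ has infinitely many standard completions.
\end{enumerate}
\end{thm}

\begin{proof}
(i) Consider the basis $\{f^{(k)}\h x\}$ of $L(\h X)$. Its members with
$x\in X^e$ include the vectors \eqref{sing}, so $L^e\subseteq L(\h X^e)$
and (C1) holds. By \eqref{key}, the members with $k\ge d(x)$ lie in $L$ and
form a $K$-basis of $M$, which gives (C2). The remaining members map onto
the basis of $C(M)/M=\bigoplus_{d(x)>0}V(d(x)-1)$ described in \ref{s:cr}.
This gives (C4) and the condition on $B(\h X)$. Finally, if
$L(\h X)\subseteq L$, then $C(M)=M$ and $\h X=X$, so (C3) holds.

(ii) We use the operators $\w e,\w f$ of $C(M)$. If $x\in X^e$, then
$x\in L'$ by (C1), and so $\h x=\w e^{\,d(x)}x\in L'$. Applying powers of
$\w f$ gives the first inclusion.

Suppose that the second inclusion fails. By Lemma \ref{s:lat}, $L'$
contains a vector $p=\sum_{x\in X}a_x\h x$ whose coefficients are not all
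in $\ba$. Choose $y\in X$ with $a_y\notin\ba$ and with $d=d(y)$ as large as
possible. The terms of $p$ with $d(x)>d$ have $x\in X^e$ and $a_x\in\ba$.
They lie in $L'$ by the first inclusion, so we may delete them from $p$.
Then \eqref{key} and (C2) give
\[
 \w f^{\,d}p=\sum_{d(x)\le d}a_xf^{(d)}\h x\ \in\ L'\cap M\subseteq L.
\]
By \eqref{key} and $f^{(d)}\h y=y$, the coefficient of $y$ in this vector,
with respect to the basis $\{f^{(k)}x\}$ of $L$, is $a_y$. Hence
$a_y\in\ba$, a contradiction.

(iii) If $Z=\emptyset$, the two bounds in (ii) coincide. If $M$ is
complete, the upper bound is $L$, and (C3) forces $L'=L$. In the remaining
case, the frames $\h X^e\sqcup q^iZ$, $i\ge0$, give distinct standard
crystal lattices of $C(M)$ lying between the two bounds. They inherit (C1)
from the lower bound and (C2) from the upper bound. They satisfy (C4)
because both bounds have the same image in $C(M)/M$, and (C3) because they
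span $C(M)\ne M$.
\end{proof}

We obtain the form of uniqueness that is valid for every $M$.

\begin{cor}
Each of the following conditions is satisfied by exactly one completion
$L'$ of $L$, namely $L(\h X)$:
\begin{enumerate}
\item $L'$ is maximal among the completions of $L$;
\item $L'$ satisfies \textup{(C3)} on every summand, that is, no
$L'\cap C(M^{(j)})$ is a proper subset of $L\cap M^{(j)}$.
\end{enumerate}
\end{cor}

\begin{proof}
By the theorem, $L(\h X)$ is the largest completion, which settles (i). It
satisfies (ii) by the theorem applied to each $M^{(j)}$. Conversely, (ii)
and (C2) give $L'\cap M^{(j)}=L\cap M^{(j)}$ for each $T$ summand. Then
$L'\supseteq L(\h X^e)+L(Z)=L(\h X)$, and equality follows.
\end{proof}

\subl{s:ex}
Nonuniqueness does occur within $\w\I$.

\begin{ex}
Let $M=T(0)\oplus M(-3)$, with frame $\{v,z,u\}$ of weights $0,-2,-3$. The
weight vectors outside $fM$ are the nonzero multiples of $v$, of $u$, and
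of the vectors $z+bfv$, $b\in K$. So $M$ is in $\w\I$, and similarly so is
$C(M)=T(0)\oplus M(1)$. For $L=L(\{v,z,u\})$ we have
$L^e=\ba v\oplus\ba fv\oplus\ba u$, and the two standard crystal lattices
\[
 L(\{v,z,\h u\})\qquad\text{and}\qquad L(\{v,qz,\h u\})
\]
are both completions of $L$. This contradicts the uniqueness assertion of
\cite[Theorem 3.6]{J2}. The step that fails in \cite[3.8]{J2} is the claim
that the summands of a standard completion are completions of summands of
$L$. Here $L(\{v,qz\})$ is a proper subset of $L(\{v,z\})$.
\end{ex}

\subl{s:crit}
A crystal lattice $L$, or a crystal basis $(L,B)$, is called
\emph{complete} if $\w f^{\,n+1}$ maps $L^e_n$ bijectively onto
$L^e_{-n-2}$ for every $n\ge0$. We did not need the criterion
\cite[Theorem 3.5]{J2}, but it too has a short proof.

\begin{thm}
Let $M$ have a standard $\Bq$-structure. A crystal lattice $L$ of $M$ is
complete if and only if $M$ is.
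\end{thm}

\begin{proof}
Let $n\ge0$. By \eqref{sing}, $M^e_n\subseteq\Ker e'$, so
$\w f^{\,n+1}=f^{(n+1)}$ on $M^e_n$. Since $\w e\w f=1$, the map
$\w f^{\,n+1}$ is injective, and $m\in L$ if and only if
$\w f^{\,n+1}m\in L$. Hence $\w f^{\,n+1}L^e_n=L\cap f^{n+1}M^e_n$. Every
subspace of $M$ is spanned by its intersection with $L$, so this equals
$L\cap M^e_{-n-2}$ exactly when $f^{n+1}M^e_n=M^e_{-n-2}$.
\end{proof}

\section{The $\Bq$-structure on the Completion}

\subl{s:ind}
Definition \ref{s:def} presupposes a $\Bq$-structure on $C(M)$. We used the
direct sum structure, as in \cite[3.7]{J2}. We now check that nothing is
lost by this choice, keeping the notation of \ref{s:main}.

\begin{prop}\leavevmode
\begin{enumerate}
\item If $M$ is in $\w\I$, then the $\Bq$-structure defined by $\h X$ is
the same for all frames $X\subseteq\Ker e'$. Hence the largest completion
$L(\h X)$ depends only on $L$.
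\item Give $C(M)$ any standard $\Bq$-structure, and let $L'$ be a
completion of $L$ for it. Suppose that $M$ is complete, or has no $T$
summand, or that $L'$ satisfies \textup{(C3)} on every summand. Then the
structure is the one defined by $\h X$, and $L'=L(\h X)$.
\end{enumerate}
\end{prop}

\begin{proof}
By \eqref{sing}, $K\h X^e=\bigoplus_{n\ge-1}C(M)^e_n$, and $e'$ kills this
space in every standard structure on $C(M)$. It therefore suffices to
consider $Z$.

(i) By Remark \ref{s:cat}, no element of $X^e$ has the same weight as an
element of $Z$. So $KZ$ is the sum of those weight spaces of
$\Ker e'\subseteq M$ on which $e$ is nonzero, and is independent of $X$.

(ii) In each of the three cases $L(Z)\subseteq L'$, either trivially or by
(C2) and (C3). For $z\in Z$, write $z=\sum_jf^{(j)}p_j$ with $e'p_j=0$ in
the given structure on $C(M)$. Since $f^{(k)}z\in L'$, formula \eqref{div}
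and Lemma \ref{s:lat} give $p_j\in q^{kj}L'$ for all $k\ge0$. As $L'$ is
free, $p_j=0$ for $j>0$, that is, $e'z=0$. Thus $e'\h X=0$, and Theorem
\ref{s:main} and its corollary apply.
\end{proof}

\end{document}
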